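\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Grtnn}{\Gr_{\geq0}}
\newcommand{\Ctnn}{\operatorname{Crit}^{\geq0}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Measb}{\overline{\Meas}}
\newcommand{\Cyc}{\mathscr{C}}
\newcommand{\Tub}{\mathbf{T}}

\begin{document}

\title[Critical varieties and rational functions]{Critical varieties, rational functions, and the second hypersimplex}
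\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Critical varieties, totally nonnegative Grassmannian, hypersimplex, cyclohedron, inscribed polygons}

\begin{abstract}
Galashin proved that the totally nonnegative critical variety $\Ctnn_{k,n}$ is homeomorphic, as a stratified space, to the second hypersimplex $\Delta_{2,n}$. We give a short proof by linear algebra. It yields a formula for the homeomorphism, valid on every face, in terms of the linear relations among $n$ rational functions. We also give a separate short proof that each space $\Ctnn_f$ is a continuous image of an affine poset cyclohedron.
\end{abstract}

\maketitle

\section*{Introduction}

Kenyon's \emph{critical dimer model}~\cite{Ken} turns $n$ points on a circle into edge weights on a planar bipartite graph, and Postnikov's \emph{boundary measurement map}~\cite{Pos} turns these weights into a point of the totally nonnegative Grassmannian $\Grtnn(k,n)$. The subsets of $\Grtnn(k,n)$ swept out in this way are the \emph{critical cells} of Galashin~\cite{crit}, who studied their closures $\Ctnn_f$ in~\cite{tnn}. The main theorem of~\cite{tnn} describes what happens in the top cell when points on the circle collide. The limit of the boundary measurements depends only on the limiting side lengths of the inscribed polygon, taken relative to its perimeter, and it determines these lengths. Hence the closure $\Ctnn_{k,n}$ is homeomorphic to the \emph{second hypersimplex}.

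The proof in~\cite{tnn}, the only one that we know of, follows a specific graph through the degeneration. It sorts the vertices into types, simplifies the limiting graph by local moves, finds the resulting strand permutation, and counts faces to show that the new graph is reduced. Injectivity is then obtained from the theory of weak separation~\cite{OPS} and the twist map~\cite{MS}.

In this paper we prove the theorem without these tools. We start from the boundary measurement formula of~\cite{crit} for distinct points, which we read as a description of the linear relations among $n$ rational functions. Collisions can create too many relations, so the formula does not extend by continuity. A look at the poles of highest order shows that total nonnegativity leaves only one candidate for the limit. For injectivity, we show that the relations determine the spaces of functions with prescribed poles, and that these spaces determine the points. The other substantial input is the classical theorem that an inscribed polygon is determined by its sides. Injectivity on the open cell is not assumed.

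Some of the ingredients have precedents. Recovering cross-ratios and discarding coloops are both steps in the injectivity proof of~\cite[Section~5.4]{tnn}, although we carry them out differently. Products of consecutive linear factors occur in Marsden's identity for B-splines~\cite{Mar}, and Lemma~\ref{lem:chain} is a variant of the familiar fact that such products give bases for spaces of polynomials.

\section{Main results}\label{sec:main}

Fix $2\leq k\leq n-1$, and put $m:=n-k$ and $[n]:=\{1,\dots,n\}$. Intervals of indices, such as $(a,b]$, consist of integers. Let $\Theta_n$ be the space of strictly increasing real sequences $\theta=(\theta_p)_{p\in\Z}$ with $\theta_{p+n}=\theta_p+\pi$, taken up to adding a constant. We call the differences $\theta_{p+1}-\theta_p$ the \emph{gaps} of $\theta$. The critical dimer model gives a map
\[
\Meas_{k,n}:\Theta_n\to\Grtnn(k,n),
\]
and $\Ctnn_{k,n}$ is the closure of its image. The space $\Theta_n$ is the interior of the \emph{cyclohedron} $\Cyc_n$. Both constructions are recalled in Section~\ref{sec:background}.

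The polygon with vertices $\exp(2i\theta_p)$ has side lengths $2\sin(\theta_{p+1}-\theta_p)$, $p\in[n]$. Rescaling them to have sum $2$, we get a point $\phi(\theta)$ of the second hypersimplex
\[
\Delta_{2,n}:=\{y\in[0,1]^n\mid y_1+\dots+y_n=2\}.
\]

\begin{theorem}[{\cite[Theorems~1.3 and~1.5]{tnn}}]\label{thm:main}
The maps $\phi$ and $\Meas_{k,n}$ extend to continuous surjections $\phi:\Cyc_n\to\Delta_{2,n}$ and $\Measb_{k,n}:\Cyc_n\to\Ctnn_{k,n}$. There is a homeomorphism
\[
\psi:\Delta_{2,n}\to\Ctnn_{k,n}\qquad\text{such that}\qquad \Measb_{k,n}=\psi\circ\phi.
\]
It preserves stratifications: the images under $\psi$ of the open faces of $\Delta_{2,n}$ are exactly the images under $\Measb_{k,n}$ of the open faces of $\Cyc_n$.
\end{theorem}

To describe $\psi$, we encode the vertices of a polygon by linear forms.

\begin{definition}\label{def:conf}
A \emph{configuration} of order $n$ is a sequence $\ell=(\ell_p)_{p\in\Z}$ of real linear forms in $X,Y$, with $\ell_{p+n}=-\ell_p$, which an invertible linear change of variables brings to one of the following normal forms.
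\begin{itemize}
\item \emph{Circular:} $\ell_p=X\cos\theta_p+Y\sin\theta_p$, where $\theta_{p+n}=\theta_p+\pi$ and $0\leq\theta_{p+1}-\theta_p<\pi$ for all $p$. We denote this sequence by $\ell(\theta)$.
\item \emph{Collinear:} $\ell_p=X+x_pY$ for $p\in(a,a+n]$, where $a\in[n]$ and the numbers $x_{a+1}\leq\dots\leq x_{a+n}$ are not all equal.
\end{itemize}
We write $\ell\sim\ell'$ if $\ell$ and $\ell'$ differ by an invertible linear change of variables.
\end{definition}

Let $\langle u,v\rangle$ denote the determinant of the coefficients of two linear forms. The \emph{side vector} $y(\ell)\in\Delta_{2,n}$ is the vector $(\langle\ell_p,\ell_{p+1}\rangle)_{p\in[n]}$, rescaled to have sum $2$. Thus $y(\ell(\theta))=\phi(\theta)$ for $\theta\in\Theta_n$.

\begin{definition}\label{def:K}
A \emph{window} is an interval $[r-m,r]\subset\Z$. The index $r$ is \emph{full} if $\ell$ is constant on this window. Set
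\[
F_r:=\frac1{\ell_{r-m}\ell_{r-m+1}\cdots\ell_r}
\]
and
\[
K(\ell):=\Big\{c\in\R^n\ \Big|\ \sum_{r=1}^n c_rF_r=0,\text{ and $c_r=0$ for all full $r\in[n]$}\Big\}.
\]
\end{definition}

Neither $y(\ell)$ nor $K(\ell)$ is affected by a change of variables. For a subspace $V\subseteq\R^n$, let
\[
V^\dagger:=\Big\{c\in\R^n\ \Big|\ \sum_{r=1}^n(-1)^rc_rv_r=0\text{ for all }v\in V\Big\}.
\]

\begin{theorem}\label{thm:formula}
For every configuration $\ell$ of order $n$, we have $\psi(y(\ell))=K(\ell)^\dagger$.
\end{theorem}

\begin{example}
Let $k=m=3$, $\ell_1=\dots=\ell_5=X$, and $\ell_6=Y$. Then
\[
-F_1=F_2=-F_3=F_6=\frac1{X^3Y},\qquad F_4=F_5=\frac1{X^4}.
\]
The relations among these functions form the $4$-dimensional space given by $c_1+c_3=c_2+c_6$ and $c_4+c_5=0$. For six distinct points the space of relations is $3$-dimensional, so one more equation is needed to describe its limit. On a totally nonnegative subspace, the equation $c_4+c_5=0$ forces $c_4=c_5=0$. This cuts out $K(\ell)$, regardless of how the first five points came together.
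\end{example}

Theorems~\ref{thm:main} and~\ref{thm:formula} are proved in Sections~\ref{sec:hyp}--\ref{sec:inj}. The extension of $\Meas_{k,n}$ to $\Cyc_n$ has an analog for the other critical cells~\cite[Theorem~4.1]{tnn}. We prove it in Section~\ref{sec:general}, which is not needed for the results above.

\section{Background on critical cells and polygons}\label{sec:background}

\subsection{Boundary measurements}\label{sec:meas}
The space $\Grtnn(k,n)$ consists of the $k$-dimensional subspaces of $\R^n$ whose Pl\"ucker coordinates $\Delta_I$ can all be taken nonnegative. It is compact. The Pl\"ucker coordinates of $V^\dagger$ are $\Delta_{[n]\setminus I}(V^\dagger)=\Delta_I(V)$; see e.g.~\cite[Lemma~1.11]{Karp}. So the involution $\dagger$ is a homeomorphism between $\Grtnn(k,n)$ and $\Grtnn(m,n)$.

Let $G$ be a bipartite graph in a disk, with black leaves $b_1,\dots,b_n$ placed clockwise on the boundary. The edges at these leaves are the \emph{boundary edges}, and the other vertices are \emph{interior}. \emph{Strands} are paths turning maximally right at black vertices and maximally left at white ones. The strand from $b_p$ ends at $b_{f(p)}$ for a permutation $f\in S_n$. We take $G$ to be reduced in the sense of~\cite{Pos}, and we require every vertex of degree $2$ to be adjacent to the boundary.

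Boundary edges get weight $1$. Any other edge, whose two strands end at $b_p$ and $b_q$ with $p<q$, gets weight $\sin(\theta_q-\theta_p)$. A matching is \emph{almost perfect} if it covers all interior vertices, and its weight is the product of its edge weights. Let $\Delta_I$ be the total weight of the almost perfect matchings that cover $b_p$ exactly when $p\in I$. These numbers are the Pl\"ucker coordinates of a totally nonnegative subspace $\Meas_f(\theta)$, which is the same for all choices of $G$; see~\cite[Sections~1.1--1.3]{crit}. The map $\Meas_{k,n}$ is the case $f(p)\equiv p+k\pmod n$, in which the boundary measurement formula reads as follows.

\begin{theorem}[{\cite[Theorem~1.17]{crit}}]\label{thm:curve}
For $\theta\in\Theta_n$, the subspace $\Meas_{k,n}(\theta)\in\Grtnn(k,n)$ is spanned by the vectors $(\gamma_1(t),\dots,\gamma_n(t))$, $t\in\R$, where $\gamma_r(t):=\prod_{p=r+1}^{r+k-1}\sin(t-\theta_p)$.
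\end{theorem}
\noindent The signs that appear in~\cite{crit} are absorbed here by the rule $\theta_{p+n}=\theta_p+\pi$.

\begin{corollary}\label{cor:open}
For $\theta\in\Theta_n$, we have $K(\ell(\theta))=\Meas_{k,n}(\theta)^\dagger\in\Grtnn(m,n)$.
\end{corollary}
\begin{proof}
No index is full. At the point $(X,Y)=(\sin t,-\cos t)$, we have
\[
\gamma_r(t)=\ell_{r+1}\cdots\ell_{r+k-1}=(-1)^{r-m-1}\,\ell_1\cdots\ell_n\, F_r.
\]
By homogeneity, $\sum_r(-1)^rc_r\gamma_r=0$ is equivalent to $\sum_rc_rF_r=0$.
\end{proof}

\subsection{The cyclohedron}\label{sec:cyc}
We use the same model of the cyclohedron~\cite{BT} as~\cite{tnn}; see~\cite[Section~1.3]{poly}. A \emph{tube} is an interval $\tau\subset\Z$ with $2\leq|\tau|\leq n$. A \emph{shape} on $\tau$ is a nonconstant weakly increasing function $\tau\to\R$, taken up to translation and positive rescaling. The shapes on $\tau$ form a simplex. Each $\theta\in\Theta_n$ restricts to a shape $\theta[\tau]$, and we set $\theta[\Z]:=\theta$, viewed as a point of the closed simplex of weakly increasing sequences. Then $\Cyc_n$ is the closure of the image of $\Theta_n$ under $\theta\mapsto(\theta[\tau])_\tau$, where $\tau$ runs over $\Z$ and the tubes modulo translation by $n$. It is compact and metrizable.

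Given $z\in\Cyc_n$, take the maximal tubes on which $z[\Z]$ is constant. Inside each such tube $\tau$, take the maximal tubes on which $z[\tau]$ is constant, and continue recursively. Let $\Tub(z)$ be the set of all tubes obtained. The \emph{open faces} of $\Cyc_n$ are the fibers of $z\mapsto\Tub(z)$.

\begin{remark}\label{rmk:extend}
Let $\Phi$ map $\Theta_n$ to a metric space. Suppose that whenever $\theta^{(i)}\in\Theta_n$ tends to $z\in\Cyc_n$, the sequence $\Phi(\theta^{(i)})$ has a limit depending only on $z$. By a diagonal argument, these limits define a continuous extension of $\Phi$ to $\Cyc_n$. By compactness, its image is the closure of $\Phi(\Theta_n)$.
\end{remark}

\subsection{Inscribed polygons}
We need the existence and uniqueness of a convex inscribed polygon with given sides, in the following form.

\begin{theorem}[{\cite[Theorem~6.2]{Pen}, \cite[Theorem~1]{KSS}}]\label{thm:polygon}
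Let $d\geq3$. Rescaling $(\sin\alpha_1,\dots,\sin\alpha_d)$ to have sum $2$ gives a bijection from $\{\alpha\in\R_{>0}^d\mid\alpha_1+\dots+\alpha_d=\pi\}$ to the relative interior of $\Delta_{2,d}$.
\end{theorem}

\section{Configurations and the second hypersimplex}\label{sec:hyp}

In this section we extend $\phi$ to $\Cyc_n$ and describe its fibers and the images of the faces.

A \emph{cluster} of a configuration $\ell$ is a maximal interval of $\Z$ on which $\ell$ is constant. We identify clusters that differ by a multiple of $n$. By Definition~\ref{def:conf}, there are at least two clusters, and forms from different clusters are not proportional. If we delete some residue classes modulo $n$ from $\ell$, and at least two clusters survive, then the remaining forms make up a configuration of smaller order.

\begin{lemma}\label{lem:sides}
If $y(\ell)=y(\ell')$ then $\ell\sim\ell'$.
\end{lemma}
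\begin{proof}
The zeros of $y:=y(\ell)$ determine the clusters. If there are two clusters, then their forms are a basis of the space of linear forms, so the clusters alone determine $\ell$ up to $\sim$.

Suppose that there are at least three. For a circular configuration, apply Theorem~\ref{thm:polygon} to the nonzero gaps: all $y_p$ are less than $1$, and $y$ determines the gaps. For a collinear configuration, $a$ is the only index with $y_a=1$, and the other entries of $y$ are proportional to the differences $x_{p+1}-x_p$. They determine $x$ up to translation and rescaling, and both operations are induced by changes of variables.
\end{proof}

We attach a configuration $\ell(z)$ to each $z\in\Cyc_n$. If all gaps of $z[\Z]$ are less than $\pi$, let $\tau(z):=\Z$ and let $\ell(z)$ be the circular configuration with angles $z[\Z]$. Otherwise, $z[\Z]$ is constant on $\tau(z):=(a,a+n]$ for a unique $a\in[n]$. We then let $\ell(z)$ be the collinear configuration with $x=z[\tau(z)]$, normalized by $x_{a+1}=0$ and $x_{a+n}=1$.

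\begin{lemma}\label{lem:zoom}
If $\theta^{(i)}\in\Theta_n$ tends to $z\in\Cyc_n$, then there are configurations $\ell^{(i)}\sim\ell(\theta^{(i)})$ that converge termwise to $\ell(z)$.
\end{lemma}
\begin{proof}
This is clear if $\tau(z)=\Z$. Otherwise, translate so that $\theta^{(i)}_{a+1}=0$. Then $\varepsilon_i:=\theta^{(i)}_{a+n}\to0$ and $\theta^{(i)}_p/\varepsilon_i\to x_p$ for $p\in\tau(z)$. Substituting $Y/\varepsilon_i$ for $Y$ gives the forms $X\cos\theta^{(i)}_p+Y\varepsilon_i^{-1}\sin\theta^{(i)}_p$, which tend to $X+x_pY$.
\end{proof}

\begin{proposition}\label{prop:phi}
The formula $\phi(z):=y(\ell(z))$ extends $\phi$ to a continuous surjection $\Cyc_n\to\Delta_{2,n}$. It maps each open face of $\Cyc_n$ onto an open face of $\Delta_{2,n}$.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lem:zoom}, Remark~\ref{rmk:extend}, and Theorem~\ref{thm:polygon}.

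Let $S\subseteq[n]$ be the set of positions, modulo $n$, of the nonzero gaps of $z[\tau(z)]$. Both $\tau(z)$ and $S$ are determined by $\Tub(z)$. As $z$ runs over its open face, the ratios of these gaps take all positive values. Indeed, choose $\theta^{(i)}\to z$, multiply the gaps of $\theta^{(i)}$ in positions $p\in S$ by arbitrary constants $t_p>0$, and rescale so that $n$ consecutive gaps again add up to $\pi$. This does not change the shapes on the tubes of $\Tub(z)$ properly contained in $\tau(z)$. So any limit point of the new sequence lies in the same open face as $z$, and up to a common factor its nonzero gaps on $\tau(z)$ are those of $z$ multiplied by the $t_p$.

If $\tau(z)=\Z$ and $|S|\geq3$, then by Theorem~\ref{thm:polygon} the image of the face consists of all $y\in\Delta_{2,n}$ with support $S$ and with no entry equal to $1$. If $\tau(z)=\Z$ and $|S|=2$, it is a vertex. If $\tau(z)=(a,a+n]$, it consists of all $y\in\Delta_{2,n}$ with support $S\cup\{a\}$ and with $y_a=1$. Each of these sets is an open face.
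\end{proof}

\section{Passing to the limit}\label{sec:limit}

We now show that the limit of the boundary measurements at $z$ depends only on $\ell(z)$.

\begin{proposition}\label{prop:limit}
If $\theta^{(i)}\in\Theta_n$ tends to $z\in\Cyc_n$, then $K(\ell(\theta^{(i)}))$ tends to $K(\ell(z))$ in $\Grtnn(m,n)$.
\end{proposition}

We will freely shift the indices of a configuration. Since $F_{r+n}=(-1)^{m+1}F_r$, a shift by one acts on $K(\ell)$ by $c\mapsto(c_2,\dots,c_n,(-1)^{m+1}c_1)$. This map permutes the Pl\"ucker coordinates of an $m$-dimensional subspace, so it preserves $\Grtnn(m,n)$.

\subsection{Functions with prescribed poles}
For a product $D$ of linear forms, let $L(D)$ be the space of fractions $h/D$, where $h$ is a homogeneous polynomial of degree $\deg D-m-1$. Then
\begin{equation}\label{eq:L}
\dim L(D)=\max(\deg D-m,0)\qquad\text{and}\qquad L(D)\cap L(E)=L(\gcd(D,E)).
\end{equation}
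We write $Q:=\ell_1\cdots\ell_n$, so that every $F_r$ lies in $L(Q)$.

\begin{lemma}\label{lem:chain}
Consecutive functions $F_r,F_{r+1},\dots,F_s$ span $L(D)$, where $D$ is the least common multiple of their denominators.
\end{lemma}
\begin{proof}
The case $s=r$ is clear. The denominator of $F_{s+1}$ shares at least $m$ of its $m+1$ factors with that of $F_s$. So when we append $F_{s+1}$, there are two possibilities. Either $F_{s+1}\in L(D)$ and $D$ stays the same, or $F_{s+1}\notin L(D)$ and $D$ gains one factor. In the second case, the span and $L(D)$ both gain one dimension.
\end{proof}

In the next two lemmas, $m\geq1$ is fixed and the order $n$ may be any integer greater than $m$.

\begin{lemma}\label{lem:delete}
Suppose that the index $n$ is full, and let $\ell^-$ be the configuration of order $n-1$ with $\ell^-_p=\ell_p$ for $p\in[n-1]$. Then $\ell$ and $\ell^-$ have the same full indices in $[n-1]$, and $K(\ell)=K(\ell^-)\times\{0\}$.
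\end{lemma}
\begin{proof}
We have $\ell_{-m}=\dots=\ell_0$. Hence $\ell^-_p=\ell_{p-1}=\ell_p$ for $1-m\leq p\leq0$. So $\ell$ and $\ell^-$ agree on the windows $[r-m,r]$ for all $r\in[n-1]$.
\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim K(\ell)=m$. The coordinate $c_r$ vanishes identically on $K(\ell)$ if and only if $r$ is full.
\end{lemma}
\begin{proof}
A full index can exist only if $n\geq m+2$. By Lemma~\ref{lem:delete} and induction on $n$, we may assume that there is none. Then each cluster has at most $m$ elements, so it lies in two consecutive windows. Therefore the denominators of any $n-1$ consecutive functions $F_r$ have least common multiple $Q$, and by Lemma~\ref{lem:chain} these functions span $L(Q)$. Thus $F_1,\dots,F_n$ have rank $n-m$, and each of them is a linear combination of the others.
\end{proof}

\subsection{Total nonnegativity}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
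Let $\ell^{(i)}\to\ell:=\ell(z)$ be as in Lemma~\ref{lem:zoom}. By Corollary~\ref{cor:open}, the spaces $K(\ell^{(i)})=K(\ell(\theta^{(i)}))$ lie in the compact set $\Grtnn(m,n)$. Let $K$ be a limit point of this sequence. Since $\dim K(\ell)=m$, it suffices to prove $K\subseteq K(\ell)$.

Along a subsequence, each $c\in K$ is a limit of vectors in $K(\ell^{(i)})$. Evaluating at the points $(X,Y)$ where $Q\neq0$, we find that $\sum_rc_rF_r=0$. It remains to show that $c_r=0$ for full $r$.

Take a cluster with more than $m$ elements, and shift the indices so that it is $[1-m,s]$, where $s\geq1$. Its full indices are $1,\dots,s$. We have $F_1=\dots=F_s=\ell_1^{-m-1}$, while $F_{s+1},\dots,F_n$ have poles of order at most $m$ along $\ell_1=0$. Hence
\begin{equation}\label{eq:sum}
c_1+\dots+c_s=0\qquad\text{for all }c\in K.
\end{equation}
Write $K$ as the row span of a matrix in reduced row echelon form, with pivot set $I$. Suppose that $I$ meets $[s]$, and let $c$ be the row whose pivot $j$ is the largest element of $I\cap[s]$. Then $c_r=0$ for $r<j$ and $c_j=1$. For $j<r\leq s$, there is no pivot in $(j,r]$, so
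\[
c_r=\Delta_{(I\setminus\{j\})\cup\{r\}}(K)/\Delta_I(K)\geq0.
\]
This contradicts~\eqref{eq:sum}. So $I$ misses $[s]$, which means that $c_1=\dots=c_s=0$ on $K$.
\end{proof}

\section{Injectivity}\label{sec:inj}

The remaining task is to recover a configuration from its space of relations.

\begin{proposition}\label{prop:inj}
Let $\ell,\ell'$ be configurations of order $n\geq m+2$. If $K(\ell)=K(\ell')$ then $\ell\sim\ell'$.
\end{proposition}
\begin{proof}
Primed symbols refer to $\ell'$.

\smallskip\noindent\emph{Step 1: full indices.}
By Lemma~\ref{lem:dim}, $\ell$ and $\ell'$ have the same full indices. Suppose that there is one, say $n$. If $n=m+2$, then both configurations have the two clusters $\{1\}$ and $[2,n]$, so $\ell\sim\ell'$. If $n>m+2$, then Lemma~\ref{lem:delete} and induction on $n$ give $\ell^-\sim(\ell')^-$, and hence $\ell\sim\ell'$.

We may thus assume that no index is full, so that all clusters have at most $m$ elements. The functions $F_r$ span $L(Q)$, the functions $F'_r$ span $L(Q')$, and the two families satisfy the same relations. So there is a linear isomorphism
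\[
T:L(Q)\to L(Q'),\qquad T(F_r)=F'_r\quad\text{for all }r\in\Z.
\]

\smallskip\noindent\emph{Step 2: $T$ respects poles.}
For $S\subseteq[n]$, put $\ell_S:=\prod_{p\in S}\ell_p$. We claim that $\ell$ and $\ell'$ have the same clusters, and that
\begin{equation}\label{eq:poles}
T(L(\ell_S))=L(\ell'_S)\qquad\text{for all }S\subseteq[n].
\end{equation}
Let $U_{p,j}$ be the span of those $F_r$ whose windows lie in $(p,p+n-j]$. Clearly $T(U_{p,j})=U'_{p,j}$.

Suppose that $\ell_p=\ell_{p+1}$. Since $m+1<n$, no window contains both $p+1$ and $p+n$. Thus $U_{p,0}\subseteq L(Q/\ell_p)\neq L(Q)$.

Suppose instead that $p$ is the last element of a cluster $B$, and let $0\leq j\leq|B|$. Each cluster meets $(p,p+n-j]$ in a single interval with at most $m$ elements. If $n-j>m$, this interval lies in a window contained in $(p,p+n-j]$, so Lemma~\ref{lem:chain} gives
\[
U_{p,j}=L(Q/\ell_p^{\,j}).
\]
If $n-j\leq m$, both sides are zero.

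In particular, $p$ ends a cluster if and only if $U_{p,0}=L(Q)$, so the clusters of $\ell$ and $\ell'$ agree. Moreover, $T$ maps $L(Q/\ell_p^{\,j})$ onto $L(Q'/(\ell'_p)^j)$. By~\eqref{eq:L}, every $L(\ell_S)$ is an intersection of such spaces, one for each cluster. This proves~\eqref{eq:poles}.

If there are only two clusters then $\ell\sim\ell'$, so assume that there are at least three.

\smallskip\noindent\emph{Step 3: recovering the forms up to scalars.}
Let $|S|=m+2$. By~\eqref{eq:poles}, there is an invertible linear map $g_S$ on the space of linear forms such that $T(h/\ell_S)=g_S(h)/\ell'_S$. Applying~\eqref{eq:poles} to $S\setminus\{p\}$, we see that $g_S(\ell_p)$ is proportional to $\ell'_p$ for each $p\in S$.

If $m=1$, take $S=\{1,2,3\}$. Since $F_2=\ell_3/\ell_S$ and $F_3=\ell_1/\ell_S$, we have $g_S(\ell_1)=\ell'_1$ and $g_S(\ell_3)=\ell'_3$. So the ratio of the nonzero numbers $\langle\ell_1,\ell_2\rangle$ and $\langle\ell_2,\ell_3\rangle$ is the same for $\ell$ and $\ell'$. Shifting the indices gives $y(\ell)=y(\ell')$, and Lemma~\ref{lem:sides} finishes this case.

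Let $m\geq2$, and fix three indices in different clusters. A linear automorphism of a plane is determined up to a scalar by the images of three distinct lines. So the maps $g_S$, for $S$ containing the three indices, are all proportional. Since $4\leq m+2\leq n$, these sets $S$ cover $[n]$. After a change of variables in $\ell'$, we may therefore assume that
\[
\ell'_p=\lambda_p\ell_p\qquad\text{for all }p\in\Z.
\]
The nonzero numbers $\lambda_p$ are $n$-periodic and constant on clusters. Now $T$ is an automorphism of $L(Q)$, and by~\eqref{eq:poles} it preserves $L(D)$ for every divisor $D$ of $Q$.

\smallskip\noindent\emph{Step 4: the scalars have period $m+1$.}
We claim that $T$ acts by a scalar on the plane $L(D)$ whenever $D$ divides $Q$ and $\deg D=m+2$. Each linear factor $u$ of $D$ gives an eigenline $L(D/u)=\R u/D$. This proves the claim if $D$ has three pairwise nonproportional factors. Otherwise, $D$ is proportional to $u^iv^j$ with $i,j\leq m$, and hence $i,j\geq2$. Let $w$ be the form of a third cluster. By the previous case, $T$ is scalar on $L(Dw/u)$ and on $L(Dw/v)$. The two scalars agree, because both planes contain the line $L(Dw/(uv))$. The planes contain $u/D$ and $v/D$ respectively, so the claim follows.

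Take $D=\ell_p\cdots\ell_{p+m+1}$. The functions $F_{p+m},F_{p+m+1}\in L(D)$ are eigenvectors of $T$, with eigenvalues $(\lambda_p\cdots\lambda_{p+m})^{-1}$ and $(\lambda_{p+1}\cdots\lambda_{p+m+1})^{-1}$. Therefore $\lambda_p=\lambda_{p+m+1}$ for all $p$.

\smallskip\noindent\emph{Step 5: the scalars are equal.}
If $n=m+2$, then $\lambda$ has periods $n$ and $n-1$, so it is constant. Let $n>m+2$, and suppose that $\alpha:=\lambda_p$ differs from $\beta:=\lambda_{p+1}$. At the indices
\[
p<p+1<p+m+1<p+m+2<p+n,
\]
the sequence $\lambda$ takes the values $\alpha,\beta,\alpha,\beta,\alpha$. So the first four indices lie in four different clusters. Keeping only their residue classes in $\ell$ and in $\ell'$, we get two configurations of order $4$. In passing from the first to the second, all four determinants of consecutive forms are multiplied by $\alpha\beta$. By Lemma~\ref{lem:sides}, the two differ by a change of variables, which must multiply all determinants by this same factor. But the nonzero determinant $\langle\ell_p,\ell_{p+m+1}\rangle$ is multiplied by $\alpha^2\neq\alpha\beta$. This contradiction shows that $\lambda$ is constant, and so $\ell\sim\ell'$.
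\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}]
Proposition~\ref{prop:phi} gives the extension of $\phi$. By Corollary~\ref{cor:open}, Proposition~\ref{prop:limit}, and Remark~\ref{rmk:extend}, the formula $\Measb_{k,n}(z):=K(\ell(z))^\dagger$ extends $\Meas_{k,n}$ to a continuous surjection $\Cyc_n\to\Ctnn_{k,n}$. By Lemma~\ref{lem:sides} and Proposition~\ref{prop:inj},
\[
\phi(z)=\phi(z')\iff\ell(z)\sim\ell(z')\iff\Measb_{k,n}(z)=\Measb_{k,n}(z').
\]
A continuous surjection between compact Hausdorff spaces is a quotient map. So $\phi$ and $\Measb_{k,n}$ are quotient maps with the same fibers, and $\Measb_{k,n}=\psi\circ\phi$ for a homeomorphism $\psi$. The statement about open faces follows from Proposition~\ref{prop:phi}.

Finally, given a configuration $\ell$, choose $z$ with $\phi(z)=y(\ell)$. Then $\ell\sim\ell(z)$ by Lemma~\ref{lem:sides}, so $\psi(y(\ell))=K(\ell)^\dagger$.
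\end{proof}

\section{Arbitrary critical cells}\label{sec:general}

Let $f\in S_n$, $n\geq3$. For each $s\in[n]$, draw a chord labeled $f(s)$ from a point just after $b_s$ to a point just before $b_{f(s)}$. As in~\cite{tnn}, we assume that the union of the chords is connected. The \emph{affine poset} $\tilde P_f$ is the order $\prec$ on $\Z$ generated by the relations $p+jn\prec q+jn\prec p+(j+1)n$, where $j\in\Z$ and $p<q$ label crossing chords. Let $\Theta_f$ be defined like $\Theta_n$, but with $\theta_p<\theta_q$ required only for $p\prec q$. The closure of $\Meas_f(\Theta_f)$ is $\Ctnn_f$.

The \emph{affine poset cyclohedron} $\Cyc(\tilde P_f)$ compactifies $\Theta_f$ as in Section~\ref{sec:cyc}, with monotonicity now referring to $\prec$. The tubes are the order-convex connected subsets of $\tilde P_f$ that have at least two elements and at most one in each residue class; see~\cite[Section~1.3]{poly}.

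\begin{theorem}[{\cite[Theorem~4.1]{tnn}}]\label{thm:general}
The map $\Meas_f$ extends to a continuous surjection $\Cyc(\tilde P_f)\to\Ctnn_f$.
\end{theorem}

We keep the plan of~\cite{tnn}: normalize the weights at black vertices, pass to the limit, and show that some almost perfect matching survives. We obtain the matching from a spanning forest.

\subsection{Angles}
Let $G$ be a graph for $f$ as in Section~\ref{sec:meas}. We use two known facts.
\begin{enumerate}
\item[(G1)] Every component of $G$ reaches the boundary, and interior faces are bounded by simple cycles. Each interior vertex has degree at least $2$, and the strands leaving it, read clockwise, end at distinct boundary vertices in clockwise order. These are standard consequences of~\cite[Theorem~13.2]{Pos}, since $f$ has no fixed points; compare the resonance property in~\cite{KW}.
\item[(G2)] All edge weights are positive for $\theta\in\Theta_f$; see~\cite[Proposition~4.2]{crit}.
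\end{enumerate}

Give each edge $e$ a \emph{label} $(p,q)$ with $p<q<p+n$, defined up to a common shift by $n$. Here the strand traversing $e$ from white to black ends at $b_p$, and the other strand ends at $b_q$, with indices modulo $n$. By (G1) and the turning rule, the labels around an interior vertex of either color, read clockwise, have the form
\begin{equation}\label{eq:labels}
(p_1,p_2),\ (p_2,p_3),\ \dots,\ (p_d,p_1+n).
\end{equation}
If $h:\Z\to\R$ is such that $h_{s+n}-h_s$ is constant, put $h(e):=h_q-h_p$.

A nonboundary edge $e$ has weight $\sin\theta(e)$. The set $\Theta_f$ is convex and contains $\Theta_n$, so (G2) gives $0<\theta(e)<\pi$ on all of $\Theta_f$. It follows that the label of $e$ satisfies $p\prec q$. Indeed, the sequence $u_s:=\pi\max\{j\mid p+jn\preceq s\}$ is weakly order-preserving and satisfies $u_{s+n}=u_s+\pi$. So it is a limit of points of $\Theta_f$, and $u_q\geq u_p=0$.

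\begin{lemma}\label{lem:angles}
Let $h_{s+n}=h_s+1$ for all $s$. The sum of $h(e)$ over the edges at an interior vertex is $1$. Its sum over the edges of an interior face with $2j$ sides is at most $j-1$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:labels}. Walk around the face so that each edge is followed by its clockwise successor at their common vertex. By~\eqref{eq:labels}, the second entry of each label is congruent to the first entry of the next one. So the sum telescopes to an integer that does not depend on $h$.

Some vertex $v$ of the face has an edge $e$ not on the face. Let $(p,q)$ be its label, and take $h_s:=\lfloor(s-q)/n\rfloor$. Then $h(e)=1$, and $h$ is nonnegative on all edges. Summing the first claim over the $j$ vertices of the face that have the color of $v$ gives the bound.
\end{proof}

\subsection{A surviving matching}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
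Let $\theta^{(i)}\in\Theta_f$ tend to $z\in\Cyc(\tilde P_f)$, and let $\bar\theta$ represent $z[\Z]$. At each interior black vertex, divide the edge weights by the largest of them. This multiplies all $\Delta_I$ by a common factor. We show that the normalized weights have limits depending only on $z$, and that some almost perfect matching has positive limiting weight. The vector $(\Delta_I)$ then has a nonzero limit, and the theorem follows as in Remark~\ref{rmk:extend}.

Consider an interior black vertex with labels~\eqref{eq:labels}. The angles $\bar\theta(e)$ at this vertex are nonnegative and add up to $\pi$. If none of them equals $\pi$, then their sines are not all zero, and the normalized weights converge. Otherwise, we may assume that the last one equals $\pi$. The set $\tau:=\{s\mid p_1\preceq s\preceq p_d\}$ is a tube containing $p_1,\dots,p_d$, and the shape $x:=z[\tau]$ has $x_{p_1}<x_{p_d}$. Since $\sin t/t\to1$ as $t\to0$, the weights converge projectively to
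\[
(x_{p_2}-x_{p_1}:\dots:x_{p_d}-x_{p_{d-1}}:x_{p_d}-x_{p_1}).
\]
Say that an edge \emph{survives} if its limiting weight is positive. In both cases, at least two edges at the vertex survive, and every edge at it with $\bar\theta(e)>0$ survives.

Put $h_s:=\lfloor\bar\theta_s/\pi\rfloor$. On a nonboundary edge, $h(e)$ is a nonnegative integer, and $h(e)>0$ implies $\bar\theta(e)>0$. By Lemma~\ref{lem:angles}, each interior black vertex has exactly one edge with $h(e)=1$, and $h$ vanishes on its other edges. Choose this edge and one more surviving edge at each such vertex. Let $H$ be the graph formed by the chosen edges and all interior vertices.

We claim that $H$ is a forest. A cycle of length $2j$ in $H$ uses both chosen edges at each of its black vertices, so the sum of $h(e)$ along it is $j$. Suppose that $N$ vertices and $E$ edges of $G$ lie strictly inside the cycle. It then encloses $E-N+1$ faces, which have $2E+2j$ sides in total. Summing Lemma~\ref{lem:angles} over the enclosed vertices and over the enclosed faces gives
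\[
j+N\ \leq\ j+2\sum_{e\text{ inside}}h(e)\ \leq\ (E+j)-(E-N+1)\ =\ j+N-1,
\]
a contradiction.

Black vertices have degree $2$ in $H$, so each tree of $H$ has one more white vertex than it has black vertices. It therefore contains a white vertex $w$ all of whose nonboundary edges have $h(e)=0$. By Lemma~\ref{lem:angles}, $w$ has a boundary edge. Root the tree at $w$, match $w$ along this boundary edge, and match each black vertex with its child. Doing so in every tree gives an almost perfect matching made of surviving edges.
\end{proof}

\begin{remark}
The construction in~\cite[Lemma~4.4 and Proposition~4.8]{tnn} uses the relation $p\prec q$ for the labels of boundary edges as well. For the top cell this relation holds, but it can fail for other cells. For $f=31524$ in one-line notation, the crossing pairs are those inside $\{1,2,3\}$ and inside $\{2,4,5\}$. The boundary edge at $b_3$ has label $(3,5)$, although $3$ and $5$ are incomparable. The forest argument avoids this issue, since it allows $h(e)$ to be negative on boundary edges.
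\end{remark}

\end{document}
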